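\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\e}{\epsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\Hk}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{\mathbf x}

\title{A priori mass bounds and uniqueness of spikes\\ for a superlinear problem in plasma physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

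\begin{abstract}
\noindent We study the Dirichlet problem for $-\Delta v=\mu[v-1]_+^p$ as $\mu\to+\infty$, for $N\ge3$ and $1\le p<\frac{N+2}{N-2}$. We prove that in a star-shaped domain \emph{all} nontrivial solutions condense into a bounded number of simple interior spikes. This removes the mass and energy hypotheses from the results of Bartolucci--Jevnikar--Wu and Cosentino--Malizia. In a convex domain the solution is unique for large $\mu$. In a general domain the mass hypothesis alone suffices, and it cannot be dropped even among domains diffeomorphic to a ball.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^N$, $N\ge3$, be a smooth bounded domain with outer normal $\nu$, and set $p_N=\frac N{N-2}$, $p_S=\frac{N+2}{N-2}$. Unless otherwise stated, $1\le p<p_S$. For $\lambda>0$, the plasma problem asks for $(\alpha,\psi)\in\R\times C^2(\overline\Om)$ such that
\begin{equation}\label{plasma}
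-\Delta\psi=[\alpha+\lambda\psi]_+^p\ \text{ in }\Om,\qquad \psi=0\ \text{ on }\pO,\qquad \int_\Om[\alpha+\lambda\psi]_+^p=1 .
\end{equation}
The case $p=1$ goes back to Temam \cite{Tem}. For $p<p_N$, solutions exist for every $\lambda$ \cite{BB}, and they are unique when $\lambda$ is below a threshold \cite{BJ,BJW}. Our subject is the opposite regime.

Write $f(s)=[s-1]_+^p$. When $\alpha<0$, the substitution $v=\lambda\psi/|\alpha|$, $\mu=\lambda|\alpha|^{p-1}$ leads to
\begin{equation}\label{P}
-\Delta v=\mu f(v)\ \text{ in }\Om,\qquad v=0\ \text{ on }\pO,\qquad v\not\equiv0 .
\end{equation}
We set $\e=\mu^{-1/2}$ and define the \emph{mass} of $v$ as
\[
\M(v)=\mu^{N/2}\int_\Om f(v).
\]
Conversely, each solution of \eqref{P} comes from exactly one solution of \eqref{plasma} with $\alpha<0$, and the corresponding parameter is
\begin{equation}\label{lambda}
\lambda=\e^{-(N-2)(p_N-p)/p}\,\M(v)^{(p-1)/p}.
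\end{equation}

As $\mu\to+\infty$, solutions of \eqref{P} may form \emph{spikes}. These are copies of a fixed radial profile $w_0$, of width $\e$ and mass $M_0$. Solutions with one spike were studied by Flucher--Wei \cite{FW}, and solutions with several spikes were constructed by Wei \cite{Wei}. For $1<p<p_N$, Bartolucci--Jevnikar--Wu \cite{BJW} considered arbitrary sequences of solutions with $\mu_n\to+\infty$ and
\begin{equation}\label{A}
\sup_n\M(v_n)<+\infty ,
\end{equation}
assuming in addition that
\begin{equation}\label{B}
\Om\text{ is convex}\qquad\text{or}\qquad\sup_n\mu_n^{N/2}\int_\Om[v_n-1]_+^{p+1}<+\infty .
\end{equation}
They proved that a subsequence consists of finitely many spikes. Under the same hypotheses, Cosentino--Malizia \cite{CM} showed that the spikes neither collide nor approach $\pO$. In the language of Definition \ref{def:spikes} below, they are \emph{simple} and \emph{interior}. Their limit positions then form a critical point of the Kirchhoff--Routh Hamiltonian $\Hk_k$ in \eqref{KR}.

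Hypothesis \eqref{A} excludes from the start an unbounded number of spikes, as well as concentration along curves or surfaces. So the results above do not describe the full solution set, even when $\Om$ is convex. Our main theorem shows that in star-shaped domains no hypothesis on the solutions is needed.

\begin{theorem}\label{thm:star}
Let $\Om$ be star-shaped, that is, $x\cdot\nu\ge0$ on $\pO$ after a translation. There are $\mu_0,C_0>0$, depending only on $\Om$ and $p$, such that every solution of \eqref{P} with $\mu\ge\mu_0$ satisfies
\[
\M(v)\le C_0 .
\]
Every sequence of solutions with $\mu_n\to+\infty$ has a subsequence with $k\le C_0/M_0$ simple interior spikes, located at a critical point of $\Hk_k$.
\end{theorem}

The second assertion follows from the first and from the next result, which removes \eqref{B} and the restriction $1<p<p_N$ in every domain.

\begin{theorem}\label{thm:general}
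Let $\Om$ be any smooth bounded domain, and let $v_n$ solve \eqref{P} with $\mu_n\to+\infty$ and \eqref{A}. Then a subsequence has $k\ge1$ simple interior spikes, located at a critical point of $\Hk_k$.
\end{theorem}

Since Theorem \ref{thm:star} covers all solutions, it leads to global uniqueness and nonexistence statements.

\begin{theorem}\label{thm:convex}
\begin{itemize}
\item[(i)] If $\Om$ is convex and $\mu$ is large, then \eqref{P} has exactly one solution. It has a single spike, which tends to the harmonic center of $\Om$.
\item[(ii)] If $\Om$ is convex, $1\le p<p_N$ and $\lambda$ is large, then \eqref{plasma} has exactly one solution.
\item[(iii)] If $\Om$ is star-shaped, $p_N\le p<p_S$ and $\lambda$ is large, then \eqref{plasma} has no solution.
\end{itemize}
\end{theorem}

Finally, star-shapedness cannot be replaced by topological triviality.

\begin{theorem}\label{thm:example}
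There is a smooth bounded domain $\Om\subset\R^N$, diffeomorphic to a ball, in which \eqref{P} has solutions with $k$ simple interior spikes for every large $k$. In this domain there are also solutions $v_n$ with
\[
\mu_n\to+\infty,\qquad \M(v_n)\to+\infty,\qquad \max_{\{v_n\ge1\}}\operatorname{dist}(\cdot,\pO)\to0 .
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] The bound $p<p_S$ is optimal. For $p\ge p_S$, the Pohozaev identity shows that \eqref{P} has no solution in a star-shaped domain.
\item[(b)] For planar Liouville equations, mass bounds follow from the Pohozaev identity in strictly star-shaped domains, and they hold in all simply connected ones \cite{Bat}. For \eqref{P}, the direct Pohozaev argument gives only $\M(v)\le C\e^{2-N}$. Nor can a blow-up argument rely on the uniqueness of $w_0$, since for $N\ge4$ the limit equation has positive cylindrical solutions of infinite mass. For the planar plasma equation, see \cite{BJWW1} on singular limits under integral bounds and \cite{BJWW2} on entire solutions of infinite mass.
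\item[(c)] Uniqueness among solutions that are \emph{assumed} to concentrate has been studied in the plane, see \cite{CYZ}. Theorem \ref{thm:convex} makes no such assumption, and it includes Temam's problem for $N\ge3$. We do not prove uniqueness for every $\lambda$. At $\alpha=0$ that question is tied to uniqueness for the Lane--Emden equation in convex domains, which was recently established for $N=2$ \cite{BCDT}.
\end{itemize}
\end{remark}

Let us describe the proof of the mass bound. We cut the superlevel sets of $v$ into maximal segments parallel to a direction $e$. Since $v$ takes the same value at the two ends of a segment, $\partial_ev$ integrates to zero along it. Hence, in the Pohozaev identity, the multiplier $x\cdot e$ may be replaced by the \emph{midpoint} of the segment through $x$. After this replacement every pair of segments contributes to the Newtonian part with the same sign. That sign is the infinitesimal form of Brock's continuous Steiner symmetrization \cite{Bro}, as used for interaction energies by Carrillo--Hittmeir--Volzone--Yao \cite{CHVY}.

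Our contribution is to turn this symmetry tool into an a priori estimate in a domain without symmetries. If $\M(v_n)\to+\infty$, the segments are short once averaged over $e$, and the boundary terms can be controlled in $L^2(\pO)$. The normalized densities then converge to a measure without atoms, and star-shapedness rules out such a limit.

Theorem \ref{thm:general} is more elementary. An $L^\infty$ bound replaces \eqref{B}, and collisions are excluded by the rescaling argument of \cite{CM}. Theorems \ref{thm:convex} and \ref{thm:example} use a finite-dimensional reduction, as in \cite{Wei}, in a form that is $C^1$ up to $\e=0$. Placing many peaks on a circle in a contractible domain is an idea used for nearly critical equations by Molle--Passaseo \cite{MP}.

Section \ref{sec:prel} contains the definitions and the inequality for segments. The mass bound is proved in Section \ref{sec:mass}. Theorems \ref{thm:general}, \ref{thm:convex} and \ref{thm:example} are proved in Sections \ref{sec:simple}, \ref{sec:unique} and \ref{sec:example}, respectively.

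\section{Preliminaries}\label{sec:prel}

\subsection{The Green function and a uniform bound}

Let $\Gamma(x)=C_N|x|^{2-N}$ be the fundamental solution of $-\Delta$; we also write $\Gamma(r)=C_Nr^{2-N}$. Let $G(x,y)=\Gamma(x-y)+H(x,y)$ be the Dirichlet Green function of $\Om$, let $P(x,z)$ be the Poisson kernel, and set $d(x)=\operatorname{dist}(x,\pO)$. We use the classical estimates (see \cite{GW})
\begin{equation}\label{green}
0<G(x,y)\le\Gamma(x-y),\qquad|\nabla_xG(x,y)|\le \frac{C}{|x-y|^{N-1}},\qquad 0<P(x,z)\le \frac{Cd(x)}{|x-z|^{N}},
\end{equation}
and the fact that $H(x,x)\to-\infty$ as $x\to\pO$. Put $G_{ii}=H$ and $G_{ij}=G$ for $i\ne j$. On the set $\Om^{(k)}$ of $k$-tuples of distinct points of $\Om$, define
\begin{equation}\label{KR}
\Hk_k(x_1,\dots,x_k)=\sum_{i,j=1}^kG_{ij}(x_i,x_j).
\end{equation}

If $a_n\in\Om$ and $s_n\to0$, then a subsequence of $\Om_n=(\Om-a_n)/s_n$ converges to a domain $D$ which is $\R^N$ or a half-space. Moreover,
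\begin{equation}\label{greenlimit}
H_{\Om_n}\to H_D\quad\text{in }C^1_{\rm loc}(D\times D),
\end{equation}
where $H_{\R^N}=0$ and, for a half-space, $H_D(x,y)=-\Gamma(x-y^*)$ with $y^*$ the reflection of $y$ in $\partial D$. Indeed, the $H_{\Om_n}$ are harmonic and locally bounded. By \eqref{green}, which is scale invariant, any limit of $G_{\Om_n}(\cdot,y)$ vanishes on $\partial D$ and at infinity, so the maximum principle identifies it.

\begin{lemma}\label{lem:sup}
There is $C_*=C_*(\Om,p)\ge1$ with the following property. Suppose that $-\Delta u=\Lambda u_+^p$ in $\Om$, that $u=\gamma\in\R$ on $\pO$, and that $S=\max u>0$. If $\Lambda S^{p-1}\ge C_*$, then $S\le C_*|\gamma|$. In particular, every solution of \eqref{P} with $\mu\ge C_*$ satisfies $0\le v\le1+C_*$.
\end{lemma}

\begin{proof}
Otherwise there are solutions with $s_n=(\Lambda_nS_n^{p-1})^{-1/2}\to0$ and $\gamma_n/S_n\to0$. Let $a_n$ be a maximum point. The functions $u_n(a_n+s_n\,\cdot)/S_n$ take values in $[\gamma_n/S_n,1]$. A subsequence converges to a solution of $-\Delta W=W^p$ with $0\le W\le1=W(0)$, either in $\R^N$ or in a half-space with zero boundary values. For $1<p<p_S$ there is no such solution, by the Liouville theorems of Gidas--Spruck \cite{GS1,GS2}. For $p=1$ there is no positive solution in a large ball. The last assertion follows by taking $u=v-1$.
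\end{proof}

\subsection{An inequality for segments}

Let $\rho\ge0$ be continuous with compact support in $\R^N$. We write $\xi=(x,t)$ and $\xi'=(x',t')$ for points of the subgraph $\{0<t<\rho(x)\}$. Integrals in $d\xi=dx\,dt$ are taken over this set, so that $\int g(x)\,d\xi=\int g\rho\,dx$.

For $e\in\mathbb S^{N-1}$, let $I_e(\xi)$ be the maximal open segment parallel to $e$ which contains $x$ and lies in $\{\rho>t\}$. Let $\ell_e(\xi)$ be its length, and let $c_e(\xi)$ be the scalar product of its midpoint with $e$. These functions are measurable, since the positions of the endpoints are semicontinuous. Polar coordinates centered at $x$ and H\"older's inequality give
\begin{equation}\label{ell}
\ell(\xi):=\fint_{\mathbb S^{N-1}}\ell_e(\xi)\,de\le C\,|\{\rho>t\}|^{1/N}.
\end{equation}

We call a vector field $Y$ \emph{admissible} if
\[
Y(x)=\fint_{\mathbb S^{N-1}}\phi(e,x\cdot e)\,e\,de ,
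\]
where $\phi$ is continuous and $\phi(e,\cdot)$ is nondecreasing and Lipschitz, uniformly in $e$. The identity field $\id$ is admissible, with $\phi(e,s)=Ns$. For admissible $Y$, the kernel
\[
K_Y(x,x')=-(Y(x)-Y(x'))\cdot\nabla\Gamma(x-x')
\]
satisfies $0\le K_Y(x,x')\le C\,\Gamma(x-x')$, and $K_{\id}(x,x')=(N-2)\Gamma(x-x')$. We define
\[
X(\xi)=\fint_{\mathbb S^{N-1}}\phi(e,c_e(\xi))\,e\,de,\qquad
\V_Y(\rho)=-\int X(\xi)\cdot\nabla(\Gamma*\rho)(x)\,d\xi .
\]
Note that $|X(\xi)-Y(x)|\le C\ell(\xi)$, where $C$ depends only on $\phi$.

\begin{lemma}\label{lem:seg}
\begin{itemize}
\item[(i)] We have $\V_Y(\rho)\ge0$. Moreover, for $0<a<b\le\infty$,
\begin{equation}\label{gain}
\V_Y(\rho)\ge\iint_{a<|x-x'|\le b}\Big(\frac12K_Y(x,x')-\frac{C\,\ell(\xi)}{|x-x'|^{N-1}}\Big)\,d\xi\,d\xi',
\end{equation}
where $C$ depends only on $\phi$ and $N$.
\item[(ii)] If $\rho\not\equiv0$ and $\V_{\id}(\rho)=0$, then $\rho$ is radial about its barycenter.
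\item[(iii)] If $u$ is $C^1$ near the support of $\rho$, and $\rho$ is a positive multiple of $f(u)$ there, then $\int X(\xi)\cdot\nabla u(x)\,d\xi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a measurable $\chi:(0,\infty)\to[0,1]$, set
\[
\V^\chi_e=-\frac12\iint\big[\phi(e,c_e(\xi))-\phi(e,c_e(\xi'))\big]\,\chi(|x-x'|)\,\partial_e\Gamma(x-x')\,d\xi\,d\xi' .
\]
The integral converges absolutely. Since $\nabla\Gamma$ is odd, $\V_Y(\rho)=\fint\V_e^1\,de$.

We claim that $\V_e^\chi\ge0$. Fix two levels $t,t'$ and two distinct lines parallel to $e$. Take maximal segments $I,I'$ on these lines, with midpoint coordinates $c,c'$. The bracket is constant on $I\times I'$. There, $\chi(|x-x'|)\partial_e\Gamma(x-x')=J((x-x')\cdot e)$, where $J$ is odd and $J\le0$ on $(0,\infty)$. Let $T$ be the convolution of the indicator functions of the centered intervals of lengths $|I|$ and $|I'|$. It is even and nonincreasing on $(0,\infty)$. With $\delta=c-c'$,
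\[
\int_I\int_{I'}J((x-x')\cdot e)=\int_0^\infty J(s)\big[T(s-\delta)-T(s+\delta)\big]\,ds .
\]
For $s>0$, the difference $T(s-\delta)-T(s+\delta)$ is zero or has the sign of $\delta$. The same holds for $\phi(e,c)-\phi(e,c')$. So each pair $I,I'$ contributes a nonnegative amount to $\V_e^\chi$, and the claim follows from Fubini's theorem.

Now take $\chi=\mathbf 1_{(a,b]}$. Since $\V_e^1=\V_e^\chi+\V_e^{1-\chi}$, we have $\V_Y(\rho)\ge\fint\V_e^\chi\,de$. Replacing $X$ by $Y$ in the last expression gives \eqref{gain}.

If $\chi=1$ and $\phi(e,s)=Ns$, the contribution of $I,I'$ is strictly positive unless $c=c'$. Thus $\V_\id(\rho)=0$ forces $c_e$ to be constant almost everywhere, for almost every $e$. For these $e$, the function $\rho$ is symmetric about a hyperplane orthogonal to $e$, and this hyperplane must contain the barycenter. This proves (ii).

In (iii), $u$ has the same value at both ends of $I_e(\xi)$, and $c_e$ is constant along this segment. Hence $\int\phi(e,c_e(\xi))\,\partial_eu(x)\,d\xi=0$ for every $e$.
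\end{proof}

\subsection{The limit profile}

Let $Z$ be the radial solution of $-\Delta Z=Z_+^p$ with $Z(0)=1$. It is decreasing and, since $p<p_S$, it vanishes at a finite radius. Beyond that radius it is harmonic, so it tends to a limit $-b<0$. By scaling and ODE uniqueness,
\[
w_0(x)=1+b^{-1}Z(b^{-(p-1)/2}x)
\]
is the only nonzero radial solution of $-\Delta w=f(w)$ in $\R^N$ which tends to $0$ at infinity. We define $R_0$ by $\{w_0>1\}=B_{R_0}(0)$, and we set $M_0=\int f(w_0)$ and $B=B_{2R_0}(0)$. For $p=1$ we let $f'=\mathbf 1_{(1,\infty)}$.

Both parts of the next lemma are known (compare \cite{FW,Wei,BJW}). We include a proof valid in our range of $p$.

\begin{lemma}\label{lem:profile}
\begin{itemize}
\item[(i)] If $W\not\equiv0$ is continuous, $f(W)$ has compact support and $W=\Gamma*f(W)$, then $W$ is a translate of $w_0$.
\item[(ii)] If $\varphi$ is bounded and $\varphi=\Gamma*(f'(w_0)\varphi)$, then $\varphi=\gamma\cdot\nabla w_0$ for some $\gamma\in\R^N$.
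\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:seg}(iii), $\V_\id(f(W))=0$. So $f(W)$, and hence $W$, is radial about some point.

(ii) We have $-\Delta\varphi=f'(w_0)\varphi$, with $\varphi=O(|x|^{2-N})$ and $\nabla\varphi=O(|x|^{1-N})$ at infinity. Let $a(r)$ be the coefficient in $\varphi$ of a spherical harmonic of degree $j$. If $j=0$, then $a$ is a multiple of the regular radial solution $2(w_0-1)+(p-1)rw_0'$. This solution tends to $-2$, so $a=0$. For $j\ge1$ we use $g=-w_0'>0$, which solves the equation of degree one. Testing the equation for $a$ with $a$ gives
\[
\int_0^\infty\Big(g^2\big|(a/g)'\big|^2+\big(j(j+N-2)-(N-1)\big)\frac{a^2}{r^2}\Big)r^{N-1}dr=0 .
\]
Hence $a=0$ if $j\ge2$, and $a$ is a multiple of $g$ if $j=1$.
\end{proof}

\begin{definition}\label{def:spikes}
A sequence of solutions of \eqref{P} with $\mu_n\to+\infty$ has \emph{$k$ simple interior spikes}, located at $(z_1,\dots,z_k)\in\Om^{(k)}$, if there are points $x_{i,n}\to z_i$ such that
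\begin{equation}\label{spikes}
v_n(x_{i,n}+\e_n\,\cdot)\to w_0\ \text{ in }C^2_{\rm loc}(\R^N),\qquad\{v_n\ge1\}\subset\bigcup_{i=1}^k(x_{i,n}+\e_nB).
\end{equation}
\end{definition}

In this case $\M(v_n)\to kM_0$, and Green's formula gives $\e_n^{2-N}v_n\to M_0\sum_iG(\cdot,z_i)$ in $C^1_{\rm loc}(\overline\Om\setminus\{z_1,\dots,z_k\})$.

\section{The mass bound in star-shaped domains}\label{sec:mass}

We prove the first assertion of Theorem \ref{thm:star} by contradiction. Suppose that $\mu_n\to+\infty$ and $\M(v_n)\to+\infty$. By Lemma \ref{lem:sup}, the $v_n$ are uniformly bounded. Set
\[
m_n=\mu_n\int_\Om f(v_n)=\e_n^{N-2}\M(v_n),\qquad\rho_n=\frac{\mu_nf(v_n)}{m_n},\qquad r_n=\min\{1,m_n^{1/(N-2)}\}.
\]
Then $\rho_n$ is a continuous probability density with compact support in $\Om$, and
\begin{equation}\label{scale}
\mu_nr_n^2\to+\infty .
\end{equation}
We may assume that $r_n$ converges. The proof has three steps.
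\begin{itemize}
\item[(1)] The segments of $\rho_n$ are, on average, much shorter than $r_n$.
\item[(2)] This yields a Pohozaev-type identity with a controlled error.
\item[(3)] The identity is incompatible with any weak limit of $\rho_n$.
\end{itemize}

\subsection{Estimates for the superlevel sets}

\begin{lemma}\label{lem:thin}
Let $u_n$ be uniformly bounded solutions of $-\Delta u_n=\Lambda_nf(u_n)$ in $B_2(0)$, with $\Lambda_n\to+\infty$. Then $\Lambda_nf(u_n)\to0$ in measure in $B_1(0)$.
\end{lemma}

\begin{proof}
Testing with a cutoff function shows that $\Lambda_nf(u_n)$ is bounded in $L^1_{\rm loc}$. Along a subsequence, $u_n\to u$ in $L^1_{\rm loc}$, and $u\le1$. Fix $\tau>0$, and let $a$ be a weak-$*$ limit of the indicator functions of $A_n=B_1(0)\cap\{\Lambda_nf(u_n)>\tau\}$. We must show that $a=0$.

The function $g=1-u\ge0$ satisfies $\Delta g\ge\tau a$. Also, $\int ag=\lim\int_{A_n}(1-u_n)\le0$, so $g=0$ almost everywhere on $\{a>0\}$. Suppose that $x_0$ is a Lebesgue point of $a$ with $a(x_0)>0$, and let $g_s$ be the mean of $g$ over $B_s(x_0)$. The set $\{g>0\}$ has density zero at $x_0$, and $g$ is subharmonic. Hence, as $s\to0$,
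\[
g_s\le o(1)\operatorname*{ess\,sup}_{B_s(x_0)}g\le o(1)\,2^Ng_{2s}.
\]
Iterating, we get $g_s=O(s^3)$. On the other hand, $(\Delta g)(B_s(x_0))\ge cs^N$ for small $s$, so the mean value formula gives $g_s\ge cs^2$. This is a contradiction.
\end{proof}

Let $\ell_n$ be the function \eqref{ell} associated with $\rho_n$.

\begin{lemma}\label{lem:short}
For every $\tau>0$,
\begin{equation}\label{short}
\ell_n\le Cr_n,\qquad\sup_{t>\tau r_n^{-N}}\ell_n(x,t)=o(r_n),\qquad\int\ell_n\,d\xi=o(r_n).
\end{equation}
\end{lemma}

\begin{proof}
For a positive measure $\omega$ we have the weak-type estimate
\begin{equation}\label{weak}
|\{\Gamma*\omega>1/2\}|\le C\,\omega(\R^N)^{N/(N-2)} .
\end{equation}
Since $v_n\le m_n\Gamma*\rho_n$ and $\Om$ is bounded, it follows that $|\{v_n>1\}|\le Cr_n^N$. By \eqref{ell}, this proves the first estimate. It also shows that the part of the subgraph where $t\le\tau r_n^{-N}$ has measure at most $C\tau$. So the third estimate follows from the first two. For the second it suffices, by \eqref{ell}, to show that
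\begin{equation}\label{thin}
|\{\rho_n>\tau r_n^{-N}\}|=o(r_n^N).
\end{equation}

Fix $L$ with $\Gamma(L)\le1/2$, and tile $\R^N$ by cubes $Q$ of side $Lr_n$. We claim that, given $\delta>0$, the set $\{v_n>1\}$ is covered, up to measure $\delta r_n^N$, by a number of cubes bounded independently of $n$. This is clear if $r_n=1$. Otherwise $m_n=r_n^{N-2}$. Let $a_Q$ be the integral of $\rho_n$ over the concentric cube $3Q$, so that $\sum_Qa_Q=3^N$. On $Q$ we have $v_n\le\frac12+m_n\Gamma*(\rho_n\mathbf 1_{3Q})$. By \eqref{weak},
\[
|Q\cap\{v_n>1\}|\le Cr_n^Na_Q^{N/(N-2)} .
\]
The cubes with $a_Q\le\eta$ therefore contribute at most $C\eta^{2/(N-2)}r_n^N$, and there are at most $3^N/\eta$ other cubes. The claim follows by choosing $\eta$ small.

Let $Q$ be one of these boundedly many cubes, and fix a small $\theta>0$. The part of $Q\cap\Om$ where $d<2\theta r_n$ has measure at most $C\theta r_n^N$. The rest is covered by boundedly many balls $B_{\theta r_n}(x_n)$ whose doubles lie in $\Om$. By \eqref{scale}, Lemma \ref{lem:thin} applies to $v_n(x_n+\theta r_n\,\cdot)$, with $\Lambda_n=\theta^2r_n^2\mu_n$. Since $m_n\ge r_n^{N-2}$, we have $\Lambda_nf(v_n)>\tau\theta^2$ wherever $\rho_n>\tau r_n^{-N}$. So the set in \eqref{thin} meets each ball in measure $o(r_n^N)$. Letting $n\to\infty$, then $\theta\to0$, and then $\delta\to0$ proves \eqref{thin}.
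\end{proof}

\subsection{A Pohozaev-type identity}

Define the normalized boundary flux and its potential by
\[
\sigma_n(z)=-\frac{\partial_\nu v_n(z)}{m_n}=\int_\Om P(x,z)\rho_n(x)\,dx,\qquad h_n(x)=\int_\pO\Gamma(x-z)\sigma_n(z)\,dz .
\]
Then $\sigma_n\ge0$ and $\int_\pO\sigma_n=1$. Writing $\|\cdot\|$ for the norm of $L^2(\pO)$, we thus have $\|\sigma_n\|\ge c>0$. By Green's formula,
\begin{equation}\label{dec}
\Gamma*\rho_n-h_n=v_n/m_n\ \text{ in }\Om,\qquad\Gamma*\rho_n-h_n=0\ \text{ in }\R^N\setminus\Om .
\end{equation}
We use two classical facts on the single layer potential (see \cite{FJR}). The trace of $\nabla h_n$ from inside $\Om$ satisfies
\begin{equation}\label{layer}
\nabla h_n(z)=\tfrac12\sigma_n(z)\nu(z)+\mathrm{p.v.}\!\int_\pO\nabla\Gamma(z-z')\sigma_n(z')\,dz',\qquad\|\nabla h_n\|\le C\|\sigma_n\| .
\end{equation}

\begin{proposition}\label{prop:poh}
For every admissible field $Y$,
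\begin{equation}\label{poh}
\V_Y(\rho_n)+\frac12\int_\pO(Y\cdot\nu)\sigma_n^2=\frac12\iint_{\pO\times\pO}K_Y\,\sigma_n(z)\sigma_n(z')-E_{Y,n}+o(\|\sigma_n\|^2).
\end{equation}
Here $E_{\id,n}=0$ and, for every $\delta>0$,
\begin{equation}\label{comm}
|E_{Y,n}|\le C\|\sigma_n\|\Big(\delta\|\sigma_n\|+\delta^{1-N}\int_\Om d(x)\rho_n(x)\,dx\Big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:seg}(iii) and \eqref{dec}, $\V_Y(\rho_n)=-\int X\cdot\nabla h_n\,d\xi$. Hence
\begin{equation}\label{first}
\Big|\V_Y(\rho_n)+\int_\Om\rho_n\,Y\cdot\nabla h_n\Big|\le C\int\ell_n|\nabla h_n|\,d\xi .
\end{equation}
The components of $\nabla h_n$ are harmonic, so $\nabla h_n(x)=\int_\pO P(x,z)\nabla h_n(z)\,dz$. Therefore
\[
\int_\Om\rho_n|\nabla h_n|\le\int_\pO\sigma_n|\nabla h_n|\le C\|\sigma_n\|^2 .
\]
If $r_n\to0$, the first estimate in \eqref{short} shows that the right-hand side of \eqref{first} is $o(\|\sigma_n\|^2)$. If $r_n\ge c>0$, we split the integral at $t=\tau r_n^{-N}$ and bound it by
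\[
C\tau\int_\Om|\nabla h_n|+o(1)\int_\Om\rho_n|\nabla h_n| .
\]
Since $\int_\Om|\nabla h_n|\le C\int_\pO\sigma_n=C$ and $\tau$ is arbitrary, we again obtain $o(\|\sigma_n\|^2)$.

The Poisson representation also gives $\int_\Om\rho_nY\cdot\nabla h_n=\int_\pO\sigma_nY\cdot\nabla h_n+E_{Y,n}$, where
\[
E_{Y,n}=\int_\Om\int_\pO\rho_n(x)P(x,z)\,(Y(x)-Y(z))\cdot\nabla h_n(z)\,dz\,dx .
\]
We have $E_{\id,n}=0$ because $x\cdot\nabla h_n$ is harmonic. By \eqref{green}, $P(x,z)|x-z|\le\delta P(x,z)+C\delta^{1-N}d(x)$, and \eqref{comm} follows. Finally, inserting \eqref{layer} and symmetrizing in $z,z'$ gives
\[
\int_\pO\sigma_nY\cdot\nabla h_n=\frac12\int_\pO(Y\cdot\nu)\sigma_n^2-\frac12\iint K_Y\,\sigma_n(z)\sigma_n(z').\qedhere
\]
\end{proof}

Since $x\cdot\nu$ may vanish, we need a second admissible field. Choose $\zeta\in C_c^\infty(\R^N)$ with $\nabla\zeta=\nu$ on $\pO$. Fourier inversion in polar coordinates gives
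\[
\nabla\zeta(x)=\fint_{\mathbb S^{N-1}}\vartheta(e,x\cdot e)\,e\,de,\qquad\vartheta(e,s)=c_N\operatorname{Re}\int_0^\infty i\,t^N\hat\zeta(te)\exp(ist)\,dt ,
\]
and $\partial_s\vartheta$ is bounded. So for small $\kappa>0$ the field $Y_1=\id+\kappa\nabla\zeta$ is admissible. Since $\Om$ is star-shaped, $Y_1\cdot\nu\ge\kappa$ on $\pO$.

Splitting at $|z-z'|=\delta$ and using Schur's test, we find
\[
\iint\Gamma(z-z')\sigma_n(z)\sigma_n(z')\le C\delta\|\sigma_n\|^2+C\delta^{2-N}.
\]
Together with $\V_{Y_1}\ge0$ and \eqref{comm}, identity \eqref{poh} for $Y_1$ then yields
\[
\tfrac\kappa2\|\sigma_n\|^2\le(C\delta+o(1))\|\sigma_n\|^2+C_\delta(1+\|\sigma_n\|).
\]
Thus $\|\sigma_n\|$ is bounded. Using \eqref{poh} once more, now with $Y=\id$, we arrive at
\begin{equation}\label{bounds}
\|\sigma_n\|\le C,\qquad\V_\id(\rho_n)\le C .
\end{equation}

\subsection{The limit measure}

Along a subsequence, $\rho_n$ converges weakly to a probability measure $\bar\rho$ on $\overline\Om$, and $\sigma_n\rightharpoonup\bar\sigma$ in $L^2(\pO)$.

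\begin{lemma}\label{lem:atoms}
The measure $\bar\rho$ has no atoms.
\end{lemma}

\begin{proof}
If $g\in C(\overline\Om)$ is harmonic in $\Om$, then $\int g\rho_n=\int_\pO g\sigma_n$, so $\int g\,d\bar\rho=\int_\pO g\bar\sigma$. Taking $g\ge0$, we see that the restriction of $\bar\rho$ to $\pO$ is at most $\bar\sigma\,dz$. Thus there are no atoms on $\pO$.

Testing \eqref{P} with a cutoff function and using the bound on $v_n$, we get
\begin{equation}\label{morrey}
\int_{B_s(x)}\rho_n\le\frac{Cs^{N-2}}{m_n}\qquad\text{whenever }B_{2s}(x)\subset\Om .
\end{equation}
This excludes interior atoms if $\lim r_n>0$. So assume that $r_n\to0$, in which case $m_n=r_n^{N-2}$. Let $B_{2\delta}(z)\subset\Om$, and let $\eta>0$ be small and $L$ large. We estimate the $\rho_n\otimes\rho_n$ measure of $B_\delta(z)\times B_\delta(z)$ in three ranges.

\emph{The range $|x-x'|\le\eta r_n$.} By \eqref{morrey}, its measure is at most $C\eta^{N-2}$.

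\emph{The range $\eta r_n<|x-x'|\le Lr_n$.} By \eqref{gain} with $Y=\id$, \eqref{bounds} and \eqref{short}, its measure is at most
\[
C(Lr_n)^{N-2}\Big(\V_\id(\rho_n)+(\eta r_n)^{1-N}\int\ell_n\,d\xi\Big)=o(1).
\]

\emph{The range $|x-x'|>Lr_n$.} Here $\ell_n\le C|x-x'|/L$. If $L$ is fixed large enough, the integrand in \eqref{gain} is at least $\frac{N-2}4\Gamma(x-x')$. By \eqref{bounds},
\[
\iint_{|x-x'|>Lr_n}\Gamma(x-x')\rho_n(x)\rho_n(x')\le C .
\]
Since $|x-x'|\le2\delta$, the measure of this range is at most $C\delta^{N-2}$.

Hence $\bar\rho(\{z\})^2\le C\eta^{N-2}+C\delta^{N-2}$, and $\eta,\delta$ are arbitrarily small.
\end{proof}

We now pass to the limit in \eqref{poh}. Apply \eqref{gain} with $b=\infty$ and $a$ fixed. The error term tends to zero by \eqref{short}, and $K_Y\mathbf 1_{\{|x-x'|>a\}}$ is nonnegative and lower semicontinuous. By Lemma \ref{lem:atoms}, the diagonal is $\bar\rho\otimes\bar\rho$-null. Letting $n\to\infty$ and then $a\to0$, we obtain
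\[
\liminf_n\V_Y(\rho_n)\ge\frac12\iint K_Y\,d\bar\rho\,d\bar\rho .
\]
The weakly singular kernel $K_Y$ defines a compact operator on $L^2(\pO)$. So, whenever $E_{Y,n}\to0$,
\begin{equation}\label{limit}
\iint K_Y\,d\bar\rho\,d\bar\rho+\liminf_n\int_\pO(Y\cdot\nu)\sigma_n^2\le\iint K_Y\,\bar\sigma(z)\bar\sigma(z')\,dz\,dz'<\infty.
\end{equation}

First take $Y=\id$, and set $\bar U=\Gamma*\bar\rho$ and $\bar h=\Gamma*(\bar\sigma\,dz)$. Since $x\cdot\nu\ge0$, inequality \eqref{limit} shows that both potentials have finite energy and that
\[
\int_{\R^N}|\nabla\bar U|^2\le\int_{\R^N}|\nabla\bar h|^2 .
\]
By \eqref{dec}, $\bar U=\bar h$ outside $\overline\Om$, so $\bar U-\bar h\in H^1_0(\Om)$. As $\bar h$ is harmonic in $\Om$,
\[
\int_{\R^N}|\nabla\bar U|^2=\int_{\R^N}|\nabla\bar h|^2+\int_\Om|\nabla(\bar U-\bar h)|^2 .
\]
Therefore $\bar U=\bar h$, that is, $\bar\rho=\bar\sigma\,dz$.

In particular $\int d(x)\rho_n(x)\,dx\to0$, and so $E_{Y_1,n}\to0$ by \eqref{comm} and \eqref{bounds}. We may thus take $Y=Y_1$ in \eqref{limit}. The two double integrals are equal, which leaves $\kappa\liminf_n\|\sigma_n\|^2\le0$. This contradicts $\int_\pO\sigma_n=1$, and the mass bound of Theorem \ref{thm:star} is proved.\qed

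\section{Simplicity and interior location of the spikes}\label{sec:simple}

Here we prove Theorem \ref{thm:general}, which also completes the proof of Theorem \ref{thm:star}. We pass to subsequences freely.

\subsection{Decomposition into spikes}

Let $V_n=v_n(\e_n\,\cdot)$ on $\Om_n=\Om/\e_n$. By Lemma \ref{lem:sup} and elliptic estimates, $V_n$ is bounded in $C^{1,\beta}$ up to the boundary. Moreover,
\[
V_n(y)=\int G_{\Om_n}(y,y')f(V_n(y'))\,dy',\qquad\int f(V_n)\le C_1 .
\]
Fix $L$ with $C_1\Gamma(L)\le1/2$. If $V_n(y)\ge1$, then $\int_{B_L(y)}\Gamma(y-y')f(V_n(y'))\,dy'\ge1/2$. Since $f(V_n)$ is bounded, this implies $\int_{B_L(y)}f(V_n)\ge c>0$. So a maximal $2L$-separated subset of the nonempty set $\{V_n\ge1\}$ has at most $C_1/c$ elements. Merging the points that stay at bounded distance, we find $k\ge1$, $L'>0$ and points $y_{i,n}$ with
\[
V_n(y_{i,n})\ge1,\qquad|y_{i,n}-y_{j,n}|\to\infty\ \ (i\ne j),\qquad\{V_n\ge1\}\subset\bigcup_{i=1}^kB_{L'}(y_{i,n}).
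\]

Fix $i$. The functions $V_n(y_{i,n}+\cdot)$ converge to a limit $W\not\equiv0$ on a domain $D$, which is $\R^N$ or a half-space. The function $f(W)$ has compact support in $D$. In Green's formula the other balls contribute $o(1)$, so \eqref{greenlimit} and dominated convergence give $W=\int_DG_D(\cdot,y')f(W(y'))\,dy'$.

Suppose that $D$ is a half-space, with inner normal $e$. Since $\nabla\Gamma$ is odd,
\[
0=\int f(W)\,\partial_eW=-\iint(\partial_e\Gamma)(y-y'^*)f(W(y))f(W(y'))\,dy\,dy'>0,
\]
which is absurd. Hence $D=\R^N$, and $W$ is a translate of $w_0$ by Lemma \ref{lem:profile}. After recentering, and by Schauder estimates, we obtain points $x_{i,n}$ that satisfy \eqref{spikes} and
\[
s_n:=\min\Big\{\min_id(x_{i,n}),\ \min_{i\ne j}|x_{i,n}-x_{j,n}|\Big\}\gg\e_n .
\]

\subsection{The balancing condition}

Drop the index $n$ for a moment, and set $W_i(y)=v(x_i+\e y)$ for $y\in B$. Green's formula says that, with $b_i=0$,
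\begin{equation}\label{sys}
\begin{split}
W_i(y)={}&\int_B\Gamma(y-y')f(W_i(y'))\,dy'+b_i\cdot y\\
&+\e^{N-2}\sum_{j=1}^k\int_BG_{ij}(x_i+\e y,x_j+\e y')f(W_j(y'))\,dy' .
\end{split}
\end{equation}
The vectors $b_i\in\R^N$ are included for later use. Take the gradient of \eqref{sys}, multiply by $f(W_i)$, which has compact support in $B$, and integrate. The left-hand side and the term with $\Gamma$ both give zero. Hence
\begin{equation}\label{force}
\e^{N-1}\F_i+b_i\int_Bf(W_i)=0,
\end{equation}
where
\begin{equation}\label{Fdef}
\F_i=\sum_{j=1}^k\iint_{B\times B}\nabla_xG_{ij}(x_i+\e y,x_j+\e y')f(W_i(y))f(W_j(y'))\,dy\,dy' .
\end{equation}
For our solutions, therefore, $\F_i=0$.

We now follow \cite{CM} to show that $s_n\not\to0$. Suppose that $s_n\to0$, and relabel so that the minimum defining $s_n$ involves $x_{1,n}$. Let $D$ be the limit of $(\Om-x_{1,n})/s_n$. Let $\mathcal I$ be the set of indices for which $(x_{i,n}-x_{1,n})/s_n$ has a finite limit $q_i$. The $q_i$ are distinct points of $D$, and there are at least two of them if $D=\R^N$. Multiply $\F_i=0$ by $s_n^{N-1}$. The indices $j\notin\mathcal I$ contribute $o(1)$ by \eqref{green}. So \eqref{greenlimit} gives
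\begin{equation}\label{balance}
\sum_{j\in\mathcal I\setminus\{i\}}\nabla\Gamma(q_i-q_j)+\sum_{j\in\mathcal I}\nabla_xH_D(q_i,q_j)=0\qquad\text{for all }i\in\mathcal I .
\end{equation}

If $D=\R^N$, choose $e$ so that the numbers $q_j\cdot e$ are distinct. If $D$ is a half-space, let $e$ be its inner normal. In both cases choose $i$ minimizing $q_i\cdot e$. Then every term in \eqref{balance} has nonnegative $e$-component. The terms of the first sum have positive $e$-component in the first case, and those of the second sum do in the second case. This is a contradiction.

Thus $x_{i,n}\to z_i$ with $(z_1,\dots,z_k)\in\Om^{(k)}$. In the limit, $\F_i=0$ becomes $\frac12M_0^2\nabla_{x_i}\Hk_k(z_1,\dots,z_k)=0$. This proves Theorem \ref{thm:general}.\qed

\section{Uniqueness in convex domains}\label{sec:unique}

\subsection{Reduction to finite dimensions}

We regard \eqref{sys} as a system for $(W_i,b_i)\in C^1(\overline B)\times\R^N$, with parameters $\bx=(x_1,\dots,x_k)$ and $\e$. We complete it with the conditions
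\begin{equation}\label{bary}
\int_By\,f(W_i(y))\,dy=0,\qquad i=1,\dots,k.
\end{equation}
The system makes sense also for $\e\le0$.

\begin{proposition}\label{prop:red}
Let $\mathcal O\Subset\Om^{(k)}$ be open. There are $\e_0,\delta_0>0$ such that, for $\bx\in\mathcal O$ and $|\e|<\e_0$, the system \eqref{sys}, \eqref{bary} has exactly one solution with $\|W_i-w_0\|_{C^1(\overline B)}+|b_i|<\delta_0$ for all $i$. This solution is $C^1$ in $(\bx,\e)$ and equals $(w_0,0)$ at $\e=0$. The map $\F(\bx,\e)$ defined by \eqref{Fdef} has the following properties.
\begin{itemize}
\item[(i)] $\F$ is $C^1$, and $\F(\bx,0)=\frac12M_0^2\nabla\Hk_k(\bx)$.
\item[(ii)] If $\e>0$ and $\F(\bx,\e)=0$, then \eqref{P} has a solution with $v(x_i+\e y)=W_i(y)$ on $B$ and $v<1$ outside $\bigcup_i(x_i+\e B)$.
\item[(iii)] For $\e>0$, the map $\F(\cdot,\e)$ is the gradient of a function $\Phi_\e$.
\end{itemize}
\end{proposition}

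\begin{proof}
Fix $q>N$. Near $w_0$, the map $W\mapsto f(W)$ is $C^1$ from $C^1(\overline B)$ to $L^q(B)$, and $W<1$ near $\partial B$. When $p=1$, the differentiability uses that $\{W=1\}$ is a null set, which holds because $\nabla w_0\ne0$ on $\{w_0=1\}$. Convolution with $\Gamma$ is compact from $L^q(B)$ to $C^1(\overline B)$. Since $N\ge3$, the system is $C^1$ in all its variables.

At $\e=0$ the system decouples and is solved by $(w_0,0)$. Its linearization is
\[
(\varphi,\beta)\mapsto\Big(\varphi-\Gamma*(f'(w_0)\varphi)-\beta\cdot y,\ \int_By\,f'(w_0)\varphi\Big),
\]
a compact perturbation of the identity. Let $(\varphi,\beta)$ be in the kernel. Multiply the first component by $\nabla(f(w_0))$ and integrate. Since $\Gamma*\nabla(f(w_0))=\nabla w_0$, we get $M_0\beta=0$. Then $\varphi=\gamma\cdot\nabla w_0$ by Lemma \ref{lem:profile}, and the second component gives $M_0\gamma=0$. So the linearization is invertible. The implicit function theorem gives the first assertions and (i).

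If $\F=0$, then $b_i=0$ by \eqref{force}. By \eqref{sys}, the function
\[
v(x)=\e^{N-2}\sum_j\int_BG(x,x_j+\e y')f(W_j(y'))\,dy'
\]
satisfies $v(x_i+\e y)=W_i(y)$. Outside the balls $x_i+\e B$ it is harmonic, hence less than $1$ by the maximum principle. This proves (ii).

For (iii), write $g_i=f(W_i)$ and set
\[
\begin{split}
\Phi_\e(\bx)={}&\frac12\sum_{i,j}\iint G_{ij}(x_i+\e y,x_j+\e y')g_i(y)g_j(y')\\
&+\e^{2-N}\sum_i\Big(\frac12\int g_i\,(\Gamma*g_i)-\int\big(g_i+\tfrac p{p+1}g_i^{1+1/p}\big)\Big).
\end{split}
\]
Differentiating the kernels with respect to $x_i$ gives $\F_i$. By \eqref{sys}, the variations $\dot g_j$ of the densities contribute
\[
\e^{2-N}\sum_j\int\dot g_j\,\big(W_j-1-g_j^{1/p}-b_j\cdot y\big).
\]
This vanishes, because $W_j-1=g_j^{1/p}$ wherever $\dot g_j\ne0$, and $\int y\,\dot g_j=0$ by \eqref{bary}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}

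Let $\Om$ be convex. By a theorem of Grossi--Takahashi \cite{GT}, $\Hk_k$ has no critical point in $\Om^{(k)}$ when $k\ge2$. By Lemma \ref{lem:robin} below, $\Hk_1$ has exactly one critical point, the harmonic center $z_0$, and it is nondegenerate. Apply Proposition \ref{prop:red} with $k=1$ near $z_0$. By the implicit function theorem, for small $|\e|$ the equation $\F(x,\e)=0$ has exactly one solution $x(\e)$ near $z_0$, and $x(\e)$ is $C^1$. For small $\e>0$ this gives a solution $v^\e$ of \eqref{P}. Its mass $\M(v^\e)=\int_Bf(W_1)$ extends to a $C^1$ function near $\e=0$, with value $M_0$ at $0$.

Let $v_n$ be any solutions with $\e_n\to0$. By Theorem \ref{thm:star}, a subsequence has a single spike, located at $z_0$. The barycenter $x_n$ of $f(v_n)$ differs from $x_{1,n}$ by $o(\e_n)$, so we may use it as the center in \eqref{spikes}. Then $W=v_n(x_n+\e_n\,\cdot)$ solves \eqref{sys} and \eqref{bary} with $b=0$, and it tends to $w_0$ in $C^1(\overline B)$. For large $n$ it is therefore the solution of Proposition \ref{prop:red}, and $\F(x_n,\e_n)=0$ by \eqref{force}. Hence $x_n=x(\e_n)$ and $v_n=v^{\e_n}$. Since the sequence was arbitrary, (i) follows.

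Next let $(\alpha,\psi)$ solve \eqref{plasma}, in any domain, with $\lambda$ large. The function $u=\alpha+\lambda\psi$ solves $-\Delta u=\lambda u_+^p$, and $\max u\ge|\Om|^{-1/p}$. Lemma \ref{lem:sup} gives $|\alpha|\ge c>0$, and so $\mu=\lambda|\alpha|^{p-1}\ge c^{p-1}\lambda$. If $\alpha>0$, then $u>0$ and $-\Delta u\ge\mu u$. This is impossible once $\mu$ exceeds the first Dirichlet eigenvalue of $\Om$. So, for large $\lambda$, every solution has $\alpha<0$ and corresponds to a solution of \eqref{P} with large $\mu$.

If $\Om$ is star-shaped and $p\ge p_N$, then \eqref{lambda} and Theorem \ref{thm:star} give an upper bound for $\lambda$. This proves (iii). If $\Om$ is convex and $p<p_N$, then along the branch $v^\e$,
\[
\frac{d}{d\e}\log\lambda=-\frac{(N-2)(p_N-p)}{p\,\e}+O(1).
\]
So $\lambda$ is strictly decreasing for small $\e>0$ and tends to $+\infty$ as $\e\to0$. Together with (i), this proves (ii).\qed

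\medskip
It remains to justify the property of $\Hk_1$ used above. It is known (see \cite{CT}, \cite[Theorem 8.4]{Ber} and \cite{LW}), and we recall the second variation argument.

\begin{lemma}\label{lem:robin}
If $\Om$ is convex, then $\mathcal R(y)=-H(y,y)$ has positive definite Hessian. Hence it has exactly one critical point, which is nondegenerate.
\end{lemma}

\begin{proof}
Fix $y\in\Om$ and a unit vector $e$, and let $\mathcal D=e\cdot(\nabla_x+\nabla_y)$. Below, $G$ and $P$ have their pole at $y$, and $\partial_e$ acts on $x$. Since $\mathcal D\,\Gamma(x-y)=0$, the functions $g=\mathcal DG$ and $\mathcal D^2G$ are harmonic in $x$ throughout $\Om$. On $\pO$ we have $g=\partial_eG=-(e\cdot\nu)P$ and $\mathcal D^2G=2\partial_eg-\partial_e^2G$. Therefore
\[
\partial_e^2\mathcal R(y)=\int_\pO P\,(\partial_e^2G-2\partial_eg).
\]
Write $e=(e\cdot\nu)\nu+e_T$, and let $\mathrm{II}\ge0$ be the second fundamental form of $\pO$. On $\pO$,
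\[
e_T\cdot\nabla g=\nabla^2G(e_T,e),\qquad\nabla^2G(e_T,e_T)=-P\,\mathrm{II}(e_T,e_T),\qquad\nabla^2G(\nu,\nu)=P\operatorname{tr}\mathrm{II}.
\]
Using also $\int_\pO g\,\partial_\nu g=\int_\Om|\nabla g|^2$, we obtain
\[
\partial_e^2\mathcal R(y)=2\int_\Om|\nabla g|^2+\int_\pO P^2\big((e\cdot\nu)^2\operatorname{tr}\mathrm{II}+\mathrm{II}(e_T,e_T)\big).
\]
This is positive, because $g$ changes sign on $\pO$. Since $\mathcal R\to+\infty$ at $\pO$, the lemma follows.
\end{proof}

\section{Unbounded mass in a domain diffeomorphic to a ball}\label{sec:example}

We prove Theorem \ref{thm:example}. Write $x=(x',x'')\in\R^2\times\R^{N-2}$ and $r(x)=|x'|$. In the space $\R\times\R^{N-2}$ of the variables $(r,x'')$, take a smooth planar C-shaped arc which is symmetric under $r\mapsto-r$. We require that it cross $\{r=0\}$ once, orthogonally, and that its two ends turn back towards $\{r=0\}$ without reaching it. Let $T$ be a thin, smooth, symmetric tubular neighborhood of the arc with rounded ends, and set
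\[
\Om=\{x:(|x'|,x'')\in T\}.
\]
Straightening the arc shows that $\Om$ is diffeomorphic to a ball. It is invariant under rotations of $x'$. For a suitable $r_1$, the set $\Om\cap\{r<r_1\}$ has a rotation invariant component $\omega$, swept out by the tip of the arc, with $r_0:=\inf_\omega r>0$.

Let $Q$ be the rotation of $x'$ by $2\pi/k$. For $x\in\omega$, set $\bx(x)=(x,Qx,\dots,Q^{k-1}x)$. Then
\[
\Psi_k(x):=\frac1k\Hk_k(\bx(x))=\frac{S_k}{r(x)^{N-2}}+\sum_{j=0}^{k-1}H(x,Q^jx),
\]
where
\[
S_k=\sum_{j=1}^{k-1}\Gamma\Big(2\sin\frac{\pi j}k\Big)\ge ck\log k .
\]
Fix $r_2\in(r_0,r_1)$ and $x_*\in\omega$ with $r(x_*)<r_2$. Since $H<0$,
\[
\Psi_k(x)\le r(x)^{2-N}S_k+H(x,x),\qquad\Psi_k(x_*)\ge r(x_*)^{2-N}S_k-Ck .
\]
Recall that $S_k/k\to+\infty$ and that $H(x,x)\to-\infty$ at $\pO$. So, for every large $k$, the set
\[
A=\{x\in\omega:\Psi_k(x)\ge\Psi_k(x_*)-1\}
\]
is a compact subset of $\omega\cap\{r<r_2\}$.

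Fix such a $k$, and choose connected, rotation invariant open sets with $A\subset\omega'\Subset\omega''\Subset\omega$. Apply Proposition \ref{prop:red} in a neighborhood of $\bx(\overline{\omega''})$. By its parts (i) and (iii), as $\e\to0$,
\[
\Phi_\e(\bx(x))-\Phi_\e(\bx(x_*))\to\tfrac12kM_0^2\big(\Psi_k(x)-\Psi_k(x_*)\big)\quad\text{uniformly on }\overline{\omega'} .
\]
For small $\e$, the maximum of $\Phi_\e(\bx(\cdot))$ over $\overline{\omega'}$ is therefore attained at a point $x_\e\in A\subset\omega'$. The uniqueness in Proposition \ref{prop:red} implies that $\F_{j+1}=Q^j\F_1$ at the configurations $\bx(x)$. So the gradient of $\Phi_\e(\bx(\cdot))$ equals $k\F_1$, and it follows that $\F(\bx(x_\e),\e)=0$.

Proposition \ref{prop:red}(ii) now gives a solution of \eqref{P} for every small $\e$. Along a subsequence $\e\to0$, these solutions have $k$ simple interior spikes in $\omega\cap\{r<r_2\}$, and their mass tends to $kM_0$.

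Finally, let $r_2\downarrow r_0$ and $k\to\infty$, choosing $\e$ small enough at each step. The masses tend to $+\infty$, and the sets $\{v\ge1\}$ approach $\overline\omega\cap\{r=r_0\}\subset\pO$. This proves Theorem \ref{thm:example}.\qed

\end{document}
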